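\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the spectral extremal theorem for intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
Let $F_{k,r}$ be the union of $k$ cliques of order $r$ that share one vertex and are otherwise disjoint. Desai, Kang, Li, Ni, Tait and Wang [Linear Algebra Appl. 644 (2022) 234--258] proved that, for $r\ge 3$ and large $n$, every $n$-vertex $F_{k,r}$-free graph of maximum spectral radius has $\mathrm{ex}(n,F_{k,r})$ edges. We give a short elementary proof, valid for all $n\ge 40k^4(r-1)^4$. By duplicating vertices, we show that the spectral radius of such a graph exceeds its average degree by less than $2/n$, which leaves no room for an $F_{k,r}$-free graph with more edges. The proof needs no stability theorem, no multipartite structure, and no knowledge of the Tur\'an number or the edge-extremal graphs.
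\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges and $\delta(G)$ for its minimum degree. The neighborhood of a vertex $v$ is $N(v)$, and its degree is $d(v)$. A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The largest number of edges in an $F$-free graph of order $n$ is the \emph{Tur\'an number} $\mathrm{ex}(n,F)$, and the graphs attaining it form the set $\mathrm{Ex}(n,F)$. The model result is due to Tur\'an \cite{Turan41}: the only member of $\mathrm{Ex}(n,K_{p+1})$ is the balanced complete $p$-partite graph $T_p(n)$.

\subsection{Background and motivation}

The \emph{$(k,r)$-fan} $F_{k,r}$ is obtained by joining one vertex to all vertices of $k$ disjoint copies of $K_{r-1}$. Its Tur\'an number was found by Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{Erdos95} for $r=3$, and by Chen, Gould, Pfender and Wei \cite{Chen03} for larger $r$. We quote the result for context only.

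\begin{theorem}[Chen et al. \cite{Chen03}]\label{thmChen}
Let $k\ge1$, $r\ge 3$ and $n\ge 16k^3r^8$. Then $\mathrm{ex}(n,F_{k,r})-e(T_{r-1}(n))$ equals $k^2-k$ for odd $k$, and $k^2-\frac32k$ for even $k$.
\end{theorem}

\subsection{Spectral extremal problem}

The \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. Let $\mathrm{ex}_{sp}(n,F)$ be its maximum over the $F$-free graphs of order $n$. Since the spectral radius is at least the average degree,
\begin{equation}\label{eqbasic}
\mathrm{ex}(n,F)\le \frac n2\,\mathrm{ex}_{sp}(n,F).
\end{equation}
Guiduli \cite{Guiduli} and Nikiforov \cite{Nikiforov07} showed that only $T_p(n)$ attains $\mathrm{ex}_{sp}(n,K_{p+1})$. Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ20} showed that, for large $n$, the graphs attaining $\mathrm{ex}_{sp}(n,F_{k,3})$ lie in $\mathrm{Ex}(n,F_{k,3})$. This was then extended to larger cliques.

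\begin{theorem}[Desai et al. \cite{DKLNTW}]\label{thmDesai}
Let $k\ge1$ and $r\ge 3$, and let $n$ be sufficiently large. Then every $F_{k,r}$-free graph of order $n$ with maximum spectral radius belongs to $\mathrm{Ex}(n,F_{k,r})$.
\end{theorem}

The proof in \cite{DKLNTW} obtains an approximate $(r-1)$-partition from Nikiforov's spectral stability theorem \cite{Niki09JGT}. It eliminates the atypical vertices in several rounds, estimates the eigenvector, proves that the parts are balanced, and finally compares the graph with an extremal graph for Theorem \ref{thmChen}. Wang, Kang and Xue \cite{WKX} extended this scheme to settle a conjecture of Cioab\u{a}, Desai and Tait \cite{CDT} on graphs $F$ whose extremal graphs are Tur\'an graphs with $O(1)$ added edges. Further generalizations appear in \cite{FTZ,Byrne,FGKLZ}, the last of which builds on a structure theorem of Zhang \cite{Zhang}. For $r=3$, Li, Feng and Peng \cite{LFP} simplified the proof of \cite{CFTZ20} and made the bound on $n$ explicit by using a quantitative stability result. To our knowledge, all earlier proofs go through showing that the graph is close to a complete $(r-1)$-partite graph.

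We avoid that step and show directly that \eqref{eqbasic} is tight up to rounding. This gives Theorem \ref{thmDesai} in the following explicit form.

\begin{theorem}[Main result]\label{main}
Let $k\ge 1$, $r\ge 3$ and $n\ge 40k^4(r-1)^4$. If $G$ has maximum spectral radius among the $F_{k,r}$-free graphs of order $n$, then
\[
e(G)=\Big\lfloor \frac n2\,\lambda(G)\Big\rfloor=\mathrm{ex}(n,F_{k,r}).
\]
In particular, $G\in \mathrm{Ex}(n,F_{k,r})$.
\end{theorem}

The proof relies only on the Rayleigh principle and the Perron--Frobenius theorem, but several of its ideas have precedents. Replacing one vertex by a copy of another is Zykov's symmetrization \cite{Zykov}; see \cite{Guiduli,LPrefine} for spectral versions. Such a replacement is used in \cite{DKLNTW,WKX} to show that all eigenvector entries are $1-O(1/n)$ once the structure of $G$ is known. We observe that for fans this estimate is available at the outset. The greedy construction of cliques and the exchange of a vertex for a common neighbor, both used in Lemma \ref{lemmost}, also occur in those papers. Finally, the rounding step is modeled on the known deduction of Tur\'an's theorem from its spectral version; see \cite{LPnew}.

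\medskip
\noindent{\it Remark.}
Theorem \ref{thmDesai} is stated in \cite{DKLNTW} for $r\ge2$, but the case $r=2$ needs a correction. Here $F_{k,2}=K_{1,k}$, so the $F_{k,2}$-free graphs are those of maximum degree at most $k-1$. For $n\ge k$ their maximum spectral radius is $k-1$, attained by $K_k$ together with $n-k$ isolated vertices. If $k\ge2$ and $n\ge k+2$, this graph is not edge-extremal, since two of its isolated vertices can be joined. Thus the unrestricted statement fails for $r=2$ and $k\ge 2$. It does hold if $k=1$, when only the edgeless graph is allowed. It also holds if $G$ is connected, since $\lambda(G)=k-1$ then forces $G$ to be $(k-1)$-regular.

\section{Some Lemmas}

From now on $k\ge1$ and $r\ge3$. We put
\[
F=F_{k,r},\qquad p=r-1,\qquad c=kp,\qquad D=\frac np+c,
\]
and assume that $n\ge 40c^4$. Note that $F$ has $c+1$ vertices. Since $p\ge2$, we have $2k\le c$ and $4kr\le 6c$.

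We use two standard facts. The Rayleigh principle says that $\mathbf{x}^{\mathrm T}A(G)\mathbf{x}\le\lambda(G)\,\mathbf{x}^{\mathrm T}\mathbf{x}$ for every real vector $\mathbf{x}$. The Perron--Frobenius theorem says that if $G$ is connected, then its proper subgraphs have smaller spectral radius, and there is a positive vector $\mathbf{x}$, called a \emph{Perron vector}, such that
\begin{equation}\label{eqeigen}
\lambda(G)x_v=\sum_{w\in N(v)}x_w\qquad\text{for all }v\in V(G).
\end{equation}
Our first lemma is a folklore identity.

\begin{lemma}\label{lemidentity}
If $G$ is a connected graph of order $n$ with Perron vector $\mathbf{x}$, then
\[
n\lambda(G)-2e(G)=\sum_{uv\in E(G)}\frac{(x_u-x_v)^2}{x_ux_v}.
\]
\end{lemma}

\begin{proof}
Dividing \eqref{eqeigen} by $x_v$ and summing over $v$ gives $n\lambda(G)=\sum_{uv\in E(G)}(x_u/x_v+x_v/x_u)$. Now subtract $2$ from each term.
\end{proof}

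Let $G$ be $F$-free. Call a set $X\subseteq V(G)$ \emph{safe} if $G$ stays $F$-free when a new vertex with neighborhood $X$ is added. The next two lemmas say that every neighborhood is almost safe and that, if the minimum degree is large, almost every neighborhood is safe.

\begin{lemma}\label{lemevery}
For every vertex $v$ of an $F$-free graph, $N(v)$ can be made safe by omitting at most $c-p$ of its vertices.
\end{lemma}

\begin{proof}
Let $S$ be the union of a maximal family of disjoint $p$-cliques in $N(v)$. The family has at most $k-1$ members, so $|S|\le c-p$. A new vertex with neighborhood $N(v)\setminus S$ lies in no $r$-clique, and hence in no copy of $F$.
\end{proof}

\begin{lemma}\label{lemmost}
Let $G$ be an $F$-free graph of order $n$ with $\delta(G)\ge n-D$. Then $N(v)$ is safe for all but at most $8k^2$ vertices $v$.
\end{lemma}

\begin{proof}
Write $M(v)=V(G)\setminus N(v)$, so that $v\in M(v)$ and $|M(v)|\le D$. Call an edge $uv$ \emph{heavy} if
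\[
|M(u)\cup M(v)|\le 2D-4pc .
\]
The lemma follows from two claims.

\medskip
\noindent{\bf Claim 1.} At most $8k^2$ vertices lie on heavy edges.
\medskip

A clique that contains a heavy edge and has at most $p$ vertices has at least
\[
n-(2D-4pc)-(p-2)D=3pc\ge 4kr
\]
common neighbors. Hence any $4k$ or fewer heavy edges can be extended to $r$-cliques by adding one previously unused vertex at a time. Indeed, before each step fewer than $4kr$ vertices are in use, including the ends of the given edges.

In particular, $k$ heavy edges at one vertex would extend to a copy of $F$. So each vertex lies on at most $k-1$ heavy edges.

Likewise, $4k$ disjoint heavy edges would extend to $4k$ disjoint $r$-cliques. Let $U$ be the union of these cliques. For any vertex $w$, at most $k-1$ of them contain $p$ or more neighbors of $w$, since $G$ is $F$-free. So at least $3k+1$ of them meet $M(w)$ in two or more vertices. Double counting gives
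\[
(6k+2)n\le\sum_{w\in V(G)}|M(w)\cap U|=\sum_{u\in U}|M(u)|\le 6cD=6kn+6c^2,
\]
which contradicts $n>3c^2$.

Thus a maximal matching of heavy edges covers fewer than $8k$ vertices. Every other vertex on a heavy edge is joined to one of these by a heavy edge. The total is therefore at most $8k+8k(k-1)=8k^2$.

\medskip
\noindent{\bf Claim 2.} If $v$ lies on no heavy edge, then $N(v)$ is safe.
\medskip

Suppose that a new vertex $v'$ with neighborhood $N(v)$ creates a copy of $F$. Let $W\subseteq N(v)$ be the set of neighbors of $v'$ in this copy, so $1\le|W|\le c$. For $w\in W$ the edge $vw$ is not heavy, and hence
\[
|M(v)\cap N(w)|=|M(v)\cup M(w)|-|M(w)|>D-4pc .
\]
By the union bound inside $M(v)$, the number of common neighbors of $W$ in $G$ is at least
\[
\sum_{w\in W}|M(v)\cap N(w)|-(|W|-1)|M(v)|>D-4pc|W|\ge c,
\]
where the last step uses $n\ge 4p^2c^2$. The copy of $F$ has only $c$ vertices in $G$, so it misses one of these common neighbors. Putting that vertex in place of $v'$ gives a copy of $F$ in $G$, a contradiction.
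\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be an $F$-free graph of order $n$ with maximum spectral radius $\lambda$. Then $G$ is connected. Otherwise we could connect its components by bridges, which increases the spectral radius and creates no copy of $F$, as every edge of $F$ lies in a triangle. Let $\mathbf{x}$ be the Perron vector of $G$ with largest entry $1$, and let $\mu>0$ be its smallest entry. The argument has three steps.

\begin{itemize}
\item[$\spadesuit$] The maximality of $\lambda$ bounds the weight of every safe set; see Lemma \ref{lemsafe}.
\item[$\heartsuit$] With Lemma \ref{lemevery}, this shows that $\mu=1-O(1/n)$ and that $G$ has large minimum degree; see Lemma \ref{lemdegree}.
\item[$\clubsuit$] With Lemma \ref{lemmost}, it shows that almost all entries of $\mathbf{x}$ are within a factor $1+1/\lambda$ of $\mu$. Lemma \ref{lemidentity} then gives $n\lambda-2e(G)<2$.
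\end{itemize}

\begin{lemma}\label{lemsafe}
Every safe set $X$ satisfies $\sum_{w\in X}x_w\le(\lambda+1)\mu$.
\end{lemma}

\begin{proof}
Choose $u$ with $x_u=\mu$, and form $G'$ from $G$ by changing the neighborhood of $u$ to $X\setminus\{u\}$. This amounts to adding a new vertex with neighborhood $X$ and then deleting $u$. So $G'$ is $F$-free, and $\lambda(G')\le\lambda$. By the Rayleigh principle and \eqref{eqeigen},
\[
0\ge \mathbf{x}^{\mathrm T}\big(A(G')-A(G)\big)\mathbf{x}
=2\mu\Big(\sum_{w\in X\setminus\{u\}}x_w-\lambda\mu\Big)
\ge 2\mu\Big(\sum_{w\in X}x_w-(\lambda+1)\mu\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemdegree}
We have $\lambda(1-\mu)\le c-1$ and $\delta(G)\ge\lambda\mu\ge n-D\ge n/3$.
\end{lemma}

\begin{proof}
Choose $z$ with $x_z=1$. The entries of $\mathbf{x}$ on $N(z)$ sum to $\lambda$, and each is at most $1$. Lemmas \ref{lemevery} and \ref{lemsafe} therefore give
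\[
\lambda-(c-p)\le(\lambda+1)\mu\le\lambda\mu+1 .
\]
As $p\ge2$, the first assertion follows. Since $T_p(n)$ is $F$-free, we have $\lambda\ge\delta(T_p(n))\ge n-n/p-1$. Hence every vertex $v$ satisfies
\[
d(v)\ge\lambda x_v\ge\lambda\mu\ge\lambda-c+1\ge n-D\ge\frac n2-c\ge\frac n3.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemmas \ref{lemdegree} and \ref{lemmost}, there is a set $B$ of at most $8k^2\le 2c^2$ vertices such that $N(v)$ is safe for all $v\notin B$. For such $v$, Lemma \ref{lemsafe} and \eqref{eqeigen} give $\lambda x_v\le(\lambda+1)\mu$, so
\[
\mu\le x_v\le\mu+\frac{\mu}{\lambda}.
\]
Now consider the sum in Lemma \ref{lemidentity}. At most $e(G)\le n\lambda/2$ edges avoid $B$, and each contributes at most $1/\lambda^2$. At most $2c^2n$ edges meet $B$, and by Lemma \ref{lemdegree} each contributes at most $(1-\mu)^2/\mu^2\le(3c/n)^2$. Since $\lambda\ge n/3$ and $n\ge 40c^4$, we obtain
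\[
n\lambda-2e(G)\le\frac{n}{2\lambda}+\frac{18c^4}{n}\le\frac32+\frac{18}{40}<2 .
\]
Together with \eqref{eqbasic}, this yields
\[
e(G)\le\mathrm{ex}(n,F)\le\frac{n\lambda}{2}<e(G)+1 .
\]
As $e(G)$ and $\mathrm{ex}(n,F)$ are integers, both equal $\lfloor n\lambda/2\rfloor$.
\end{proof}

\section{Concluding remarks}

The proof never examines a competing edge-extremal graph, whose number of edges enters only through \eqref{eqbasic}. This is why it needs neither Theorem \ref{thmChen} nor a balancing argument. For the same reason, it does not say which members of $\mathrm{Ex}(n,F_{k,r})$ have the largest spectral radius. For $r=3$ and large $n$, this was determined by Zhai, Liu and Xue \cite{ZLX}.

Desai et al. \cite{DKLNTW} asked how large $n$ must be in Theorem \ref{thmDesai}. Theorem \ref{main} shows that a polynomial in $k$ and $r$ suffices. Our constants were chosen to keep the argument short, and we do not know the true order of the threshold.

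\medskip
\noindent{\bf Problem.}
{\it For fixed $r\ge3$, is there a constant $C_r$ such that the conclusion of Theorem \ref{thmDesai} holds for all $k\ge1$ and $n\ge C_rk^2$?}

\end{document}
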